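\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
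\newcommand{\SHom}{\mathcal{H}\mathrm{om}}
\newcommand{\SEnd}{\mathcal{E}\mathrm{nd}}
\newcommand{\SExt}{\mathcal{E}\mathrm{xt}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ol}{\overline}

\title[Obstruction theory for non-commutative Calabi--Yau threefolds]{A short construction of the symmetric obstruction theory for non-commutative Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Y.-H. Liu's theorem that the moduli space of stable modules over a Calabi--Yau-3 sheaf of non-commutative algebras carries a symmetric obstruction theory. The deformation theory comes down to one subtraction of extension classes, and the symmetry to the cyclicity of a trace.
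\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Thomas (\cite{Tho00}) counted stable sheaves on a Calabi--Yau threefold by means of a virtual fundamental class of dimension zero. Behrend (\cite{Beh09}) showed that the count is a weighted Euler characteristic, because the underlying obstruction theory is symmetric. To carry this theory over to another category, one needs a symmetric obstruction theory on its moduli spaces.

Liu (\cite{Liu19}) did this for the quantum Fermat quintic threefolds of \cite{Kan15}. These are defined by the graded algebras
\[
\CC\langle t_0,\ldots,t_4\rangle\big/\big(t_0^5+\cdots+t_4^5,\ t_it_j-q_{ij}t_jt_i\big)
\]
for suitable fifth roots of unity $q_{ij}$, and each is described by a sheaf of algebras on $\mathbb{P}^3$. His results concern, more generally, a coherent sheaf $\A$ of non-commutative algebras on a smooth projective variety $X$, and Simpson's moduli space $M$ of stable $\A$-modules.

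We reprove these results here. We allow any projective scheme $X$ and any coherent $\A$. As in \cite{HT10} and \cite[Section 5]{Liu19}, $\LL$ is the cotangent complex truncated to degrees $-1$ and $0$. The first result needs no Calabi--Yau condition.

\begin{theorem}[= Theorem~\ref{thm:ob}]\label{intro:ob}
The universal twisted family $\F$ on $X\times M$ gives an obstruction theory
\[
\EE=\Big(R\pi_*R\SHom_{\A_M}(\F,\F)\Big)^{\vee}[-1]\to\LL_M.
\]
\end{theorem}

It rests on a formula for the obstruction to deforming a family.

\begin{theorem}[= Theorem~\ref{thm:at}]\label{intro:at}
Every $S$-flat coherent $\A_S$-module $\F$ on $X\times S$ has a natural Atiyah class $\at(\F)\in\Ext^1_{\A_S}(\F,\F\otimes\LL_S)$ with the following property. Let $S\subset\ol S$ be a square-zero extension with ideal $I$ and Kodaira--Spencer class $\kappa:\LL_S\to I[1]$. Then $\F$ deforms over $\ol S$ precisely when
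\[
(\id\otimes\kappa)\circ\at(\F)=0\quad\text{in }\Ext^2_{\A_S}(\F,\F\otimes I).
\]
In that case its deformations form a torsor under $\Ext^1_{\A_S}(\F,\F\otimes I)$.
\end{theorem}

The main theorem of \cite{Liu19} is then the following.

\begin{theorem}[= Theorem~\ref{thm:sym}]\label{intro:sym}
If $\A$ is Calabi--Yau-$3$, then truncating $\EE\to\LL_M$ gives a symmetric, hence perfect, obstruction theory
\[
\Big(\tau^{[1,2]}R\pi_*R\SHom_{\A_M}(\F,\F)\Big)^{\vee}[-1]\to\LL_M.
\]
\end{theorem}

Most of the work in \cite{Liu19} goes into Theorem~\ref{intro:at}. Following Huybrechts and Thomas (\cite{HT10}), Liu obtains the obstruction from Fourier--Mukai kernels. He then reduces to the affine case, and compares it by a matrix computation with the cocycle of a lifted free resolution. In the commutative case there are also proofs by simplicial methods (\cite[IV.3.1]{Ill71}, \cite{Kuh24}). For Calabi--Yau categories, related structures have been constructed by derived algebraic geometry (\cite{BD21}, \cite{HP24}).

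Our proof uses none of these tools. Any family is a quotient $\epsilon:\F\otimes_{\CC}\OO_S\to\F$ of a module which visibly deforms over every $\ol S$. This gives an extension class $\xi$, and a class $e$ is a deformation of $\F$ exactly when $\xi-\epsilon^*e$ is $\OO_S$-linear. Theorem~\ref{intro:at} follows from this in a few lines, globally and without embedding $S$ in a smooth scheme. For Theorem~\ref{intro:ob} we untwist the universal family before taking its Atiyah class, so that no morphism in a derived category has to be glued. For Theorem~\ref{intro:sym} we write down a pairing which is already symmetric on a complex of vector bundles.

Several ingredients are borrowed. The two-term complex defining our Atiyah class is that of \cite[Section 2.2]{HT10}, written for a module instead of the diagonal. It is a truncated form of Gillam's reduced Atiyah class (\cite{Gil11}), and the restriction of $\xi$ to $\ker\epsilon$ is the classical obstruction to deforming a quotient, as described there. We also follow Gillam in testing the obstruction theory only on thickenings of the moduli space itself. The sequence \eqref{eq:mu} is from \cite[IV.3.1]{Ill71}. Other constructions of the obstruction class which avoid the cotangent complex are in \cite{Her17} and \cite[Deformation Theory]{Stacks}. The untwisted family is Mukai's quasi-universal family (see \cite[Section 4.6]{HL10}). The pairing is the usual one for sheaves (\cite[Section 10.1]{HL10}), formed with the Hattori--Stallings trace, and the truncation appears in \cite[Section 4]{HT10}.

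Liu also compares $M$ with Hilbert schemes (\cite[Theorem 1.4]{Liu19}). That statement plays no part in the three theorems above, and we do not treat it.

\subsection*{Notation}
Schemes are separated and noetherian over $\CC$. We fix a projective scheme $X$, a very ample line bundle $\OO_X(1)$, and a coherent sheaf $\A\neq0$ of associative unital $\OO_X$-algebras. Modules are left modules. We write $\A_S$ for the pullback of $\A$ to $X\times S$, and $\pi$ for the projection to $S$. A \emph{family} over $S$ is an $S$-flat coherent $\A_S$-module $\F$. We abbreviate $\F\otimes\pi^*I$ to $\F\otimes I$; it is exact in $I$. A \emph{deformation} of $\F$ over $\ol S$ is a family $\ol\F$ with an isomorphism $\ol\F|_S\cong\F$, taken up to isomorphism of such pairs.

\section{Modules over a sheaf of algebras}

\subsection{Resolutions}

\begin{lemma}\label{lem:res}
Let $\F$ be a family over $S$. There are exact sequences of families
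\[
0\to\Z_{i+1}\to\Q_i\to\Z_i\to0,\qquad \Z_0=\F,\qquad\Q_i=\A(-m_i)\boxtimes V_i,
\]
with $V_i$ vector bundles on $S$, such that $\TT=\pi_*\SHom_{\A_S}(\Q_\bullet,\F)$ is a complex of vector bundles and
\[
\TT\otimes I\cong R\pi_*R\SHom_{\A_S}(\F,\F\otimes I),
\]
naturally in bounded complexes $I$ with quasi-coherent cohomology.
\end{lemma}

\begin{proof}
Given $\Z_i$, choose $m_i$ so that the fibers of $\Z_i(m_i)$ and $\F(m_i)$ are globally generated and have no higher cohomology. Put $V_i=\pi_*\Z_i(m_i)$. The evaluation map $\Q_i\to\Z_i$ is onto, and its kernel is flat over $S$. Each $\Q_i$ is locally free over $\A_S$, so $R\SHom(\F,\F\otimes I)$ is computed by the terms $\F(m_i)\otimes V_i^\vee\otimes I$. Apply the projection formula to each of them.
\end{proof}

Thus $\TT$ represents $R\pi_*R\SHom_{\A_S}(\F,\F)$. The construction commutes with base change, so the fiber of $\TT$ at a $\CC$-point $s$ computes $\Ext^\bullet_\A(\F_s,\F_s)$. We put $\EE=\TT^\vee[-1]$, dualizing term by term. This is a bounded above complex of vector bundles, and
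\begin{equation}\label{eq:rep}
\Ext^j_S(\EE,I)=H^{j+1}(S,\TT\otimes I)=\Ext^{j+1}_{\A_S}(\F,\F\otimes I).
\end{equation}
If the fibers of $\TT$ have bounded cohomology, as when $\A$ has finite global dimension, then $\TT^\vee$ is perfect and is the derived dual of $\TT$.

\subsection{The Calabi--Yau condition}

\begin{definition}
The algebra $\A$ is \emph{Calabi--Yau-$3$} if there are isomorphisms $\Ext^i_\A(\B,\B')\cong\Ext^{3-i}_\A(\B',\B)^*$ for all $i\in\mathbb{Z}$, natural in the coherent $\A$-modules $\B$ and $\B'$.
\end{definition}

This holds if $[3]$ is a Serre functor of the derived category, which is the definition in \cite{Liu19}.

\begin{lemma}\label{lem:trace}
Suppose that $\A$ is Calabi--Yau-$3$, that $X$ is a smooth variety, and that the support of $\A$ is $X$. Then $\dim X=3$, the sheaf $\A$ is locally free, and there is an $\OO_X$-linear map $t:\A\to\omega_X$ such that the pairing $(a,b)\mapsto t(ab)$ is symmetric and perfect.
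\end{lemma}

\begin{proof}
Let $n=\dim X$. For $m\gg0$, Serre duality on $X$ and the Calabi--Yau condition give
\[
H^0\big(\SExt^{n-i}_X(\A,\omega_X)(m)\big)\cong H^i(\A(-m))^*\cong H^{3-i}(\A(m)),
\]
which vanishes for $i\neq3$. Since $\SHom_X(\A,\omega_X)\neq0$, we get $n=3$. The higher $\SExt$ sheaves then vanish, so $\A$ is locally free.

The same two dualities give, for every $m$ and naturally in $\B$,
\[
\Hom_\A(\B,\A(m))\cong H^3(\B(-m))^*\cong\Hom_X(\B,\omega_X(m)).
\]
By Yoneda's lemma this bijection is composition with a map $t_m:\A(m)\to\omega_X(m)$, and $t=t_0$ induces an isomorphism $\A\cong\SHom_X(\A,\omega_X)$. For $b\in H^0(\A(m))$, the module map $\A\to\A(m)$, $a\mapsto ab$, acts on the middle term through left multiplication $b:\B(-m)\to\B$. Evaluating on $\id_\A$ gives $t_m(ab)=t(ba)$. Choose $m$ so that $\OO_X(m)$ and $\A(m)$ are globally generated. Sections $b$ of $\OO_X(m)$ show that $t_m$ is the twist of $t$. General sections then show that $t(ab)=t(ba)$.
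\end{proof}

\subsection{Moduli of stable modules}

A coherent $\A$-module is \emph{stable} if it is pure and its non-zero proper submodules have smaller reduced Hilbert polynomial. Its endomorphisms are then scalars. We take the existence of the moduli space from Simpson.

\begin{theorem}[{\cite[Theorem 4.7]{Sim94}}]
The stack $\mathfrak{M}$ of stable $\A$-modules with a fixed Hilbert polynomial is a $\mathbb{G}_m$-gerbe over a quasi-projective scheme $M$.
\end{theorem}

A \emph{twisted} sheaf on $M$ is a sheaf of weight one on $\mathfrak{M}$, and sheaves of weight zero are ordinary sheaves on $M$. The universal family $\F$ is twisted. The construction in Lemma~\ref{lem:res} applies to it, with twisted $V_i$. The terms $V_i^\vee\otimes\pi_*\F(m_i)$ of $\TT$ have weight zero, so $\TT$ and $\EE$ are complexes on $M$.

A \emph{chart} is an affine scheme $U$ with a family $\F_U$ of stable modules whose classifying map $u:U\to M$ is \'etale. Charts cover $M$.

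\begin{lemma}\label{lem:chart}
Let $U$ be a chart and $U\subset\ol U$ a square-zero extension. Then $\rho\mapsto\rho^*\F_U$ is a bijection from retractions $\rho:\ol U\to U$ to deformations of $\F_U$ over $\ol U$.
\end{lemma}

\begin{proof}
Since $u$ is \'etale, the classifying map of a deformation $\ol\F$ equals $u\rho$ for a unique retraction $\rho$. The isomorphisms $\rho^*\F_U\cong\ol\F$ form a $\mathbb{G}_m$-torsor over $\ol U$, with a given section over $U$. The section extends, because the torsor is smooth and $\ol U$ is affine.
\end{proof}

\section{The obstruction theory of the moduli space}

We state the properties of the Atiyah class here, and prove them in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:at}
Every family $\F$ over a scheme $S$ has a class $\at(\F)\in\Ext^1_{\A_S}(\F,\F\otimes\LL_S)$, natural in $\F$ and compatible with base change, with the following properties. Let $S\subset\ol S$ be a square-zero extension with ideal $I$ and Kodaira--Spencer class $\kappa$.
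\begin{enumerate}[(a)]
\item $\F$ deforms over $\ol S$ if and only if $\ob=(\id\otimes\kappa)\circ\at(\F)$ vanishes.
\item If so, its deformations form a torsor under $\Ext^1_{\A_S}(\F,\F\otimes I)$.
\item Suppose $\OO_{\ol S}=\OO_S\oplus I$. For a derivation $\delta\in\Hom(\LL_S,I)$, let $\rho_\delta$ be the retraction given by $r\mapsto r-\delta r$. Then
\[
[\rho_\delta^*\F]-[\rho_0^*\F]=(\id\otimes\delta)\circ\at(\F).
\]
\end{enumerate}
\end{theorem}

Now let $\F$ be the universal twisted family, and let $n>0$ be the rank of $V_0$. The product $\F\otimes V_0^\vee$ has weight zero, so it is an ordinary family over $M$. It is resolved by $\Q_\bullet\otimes V_0^\vee$, so by \eqref{eq:rep} its Atiyah class lies in $H^1(M,\TT\otimes\SEnd(V_0^\vee)\otimes\LL_M)$. We take the trace on the middle factor and define
\[
\phi=\tfrac1n\,\tr\big(\at(\F\otimes V_0^\vee)\big)\in H^1(M,\TT\otimes\LL_M)=\Hom(\EE,\LL_M).
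\]

\begin{theorem}\label{thm:ob}
The morphism $\phi:\EE\to\LL_M$ is an obstruction theory: $\mathcal{H}^0(\phi)$ is bijective and $\mathcal{H}^{-1}(\phi)$ is surjective.
\end{theorem}

\begin{proof}
Near a closed point $x\in M$, split off a contractible summand of $\TT$ so that $d^0$ vanishes at $x$. Then $\TT^0$ has rank $\dim\Hom_\A(\F_x,\F_x)=1$, and is generated near $x$ by the cocycle $\id_\F$. Hence
\begin{equation}\label{eq:unit}
\TT^0=\OO,\qquad d^0=0.
\end{equation}
So locally $\EE\cong\OO[-1]\oplus\EE_0$, with $\EE_0$ in degrees $\leq0$.

The assertion is \'etale local. We work on a chart $U$ where this splitting exists and $V_0$ is trivial. There $\F\otimes V_0^\vee$ becomes $\F_U^{\oplus n}$, so $\phi$ becomes $\at(\F_U)$ by naturality. For a coherent sheaf $I$ on the affine scheme $U$ and $j=0,1$, composition with $\phi$ is therefore the map
\[
\phi^j:\Ext^j(\LL_U,I)\to\Ext^j(\EE_0,I)=\Ext^{j+1}_{\A_U}(\F_U,\F_U\otimes I),\qquad c\mapsto(\id\otimes c)\circ\at(\F_U).
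\]

The map $\phi^0$ is bijective, by Theorem~\ref{thm:at}(b),(c) and Lemma~\ref{lem:chart}. The group $\Ext^1(\LL_U,I)$ classifies square-zero extensions of $U$ by $I$ through their Kodaira--Spencer classes, and zero corresponds to the split one (\cite[III.1.2.3]{Ill71}). If $\phi^1(\kappa)=0$, then $\F_U$ deforms over the extension with class $\kappa$ by Theorem~\ref{thm:at}(a). Lemma~\ref{lem:chart} gives a retraction, so $\kappa=0$. Thus $\phi^1$ is injective.

It follows that the cone $N$ of $\EE_0\to\LL_U$ has $\Hom(N,I)=\Ext^1(N,I)=0$ for all coherent $I$. Its cohomology is coherent and lies in degrees $\leq0$. Taking $I=\mathcal{H}^0(N)$, and then $I=\mathcal{H}^{-1}(N)$, shows that both sheaves vanish.
\end{proof}

\begin{remark}
The scalar endomorphisms give $\mathcal{H}^1(\EE)\cong\OO_M$. The definition in \cite{BF97} also excludes cohomology in positive degrees; to meet it, restrict $\phi$ to $\tau^{\leq0}\EE$.
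\end{remark}

\section{Proof of Theorem~\ref{thm:at}}\label{sec:proof}

We work on the topological space $X\times S$ and omit inverse images from the notation. Put $R=\OO_S$ and $\ol R=\OO_{\ol S}$. For a sheaf $P$ of commutative $\CC$-algebras on $S$, we write $\Ext_P$ for Ext of sheaves of $\A\otimes_\CC P$-modules. The stalks of $\A_S$ are central localizations of those of $\A\otimes_\CC R$. Extension of scalars to $\A_S$ is therefore exact and leaves $\A_S$-modules unchanged, so $\Ext_R=\Ext_{\A_S}$ on complexes of $\A_S$-modules. The same holds over $\ol S$.

A \emph{presentation} is a surjection $P\to R$ of sheaves of commutative $\CC$-algebras. If $J$ is its kernel, let
\[
\LL(P)=\big[J/J^2\xrightarrow{d}\Omega_P\otimes_PR\big],
\]
in degrees $-1$ and $0$. We use the standard descriptions of $\LL_S$ and $\kappa$ (\cite[III.1.2]{Ill71}): one has $\LL_S=\LL(\CC[R])$, where $\CC[R]$ is the polynomial algebra on the sheaf of sets $R$, and $\kappa$ is the composition
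\begin{equation}\label{eq:ks}
\LL(\CC[R])\xleftarrow{\ \sim\ }\LL(\CC[\ol R])\to\LL(\ol R)\to I[1].
\end{equation}

\subsection*{The Atiyah class}

For a presentation $P$, let $\G_P=\F\otimes_\CC P$, with $\A$ acting on the first factor and $P$ on the second. Let $\K_P$ be the kernel of $\epsilon:\G_P\to\F$, $f\otimes p\mapsto pf$. For $P=R$ we drop the subscript:
\begin{equation}\label{eq:taut}
0\to\K\to\G\xrightarrow{\ \epsilon\ }\F\to0.
\end{equation}
Since $\G_P$ is flat over $P$, we have $J\G_P=\G_P\otimes_PJ$, and so $J\G_P/J\K_P=\F\otimes J/J^2$. This gives an exact sequence
\begin{equation}\label{eq:xi}
0\to\F\otimes J/J^2\to\G_P/J\K_P\to\G\to0,
\end{equation}
whose first map sends $\epsilon(g)\otimes j$ to $jg$. The preimage of $\K$ in the middle term is $\K_P/J\K_P$, which is killed by $J$.

The $\A$-linear map $\nabla:\G_P\to\F\otimes_P\Omega_P$, $f\otimes p\mapsto f\otimes dp$, satisfies
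\[
\nabla(pg)=p\nabla(g)+\epsilon(g)\otimes dp.
\]
Hence it is $P$-linear on $\K_P$, kills $J\K_P$, and sends $jg$ to $\epsilon(g)\otimes dj$. We obtain a commutative square of $\A\otimes_\CC R$-modules
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
\F\otimes J/J^2\ar[r]\ar@{=}[d] & \K_P/J\K_P\ar[d]^{\nabla}\\
\F\otimes J/J^2\ar[r]^-{\id\otimes d} & \F\otimes_P\Omega_P.
}}
\end{equation}
The top row is a resolution of $\K$, and the bottom row is $\F\otimes\LL(P)$. Together with \eqref{eq:taut}, this defines
\[
a(P):\F\to\K[1]\to\F\otimes\LL(P)[1].
\]

\begin{definition}
The Atiyah class of $\F$ is $\at(\F)=a(\CC[R])$.
\end{definition}

No choice was made. The diagrams \eqref{eq:taut} and \eqref{eq:square} are functorial in the triple $(R,P,\F)$ and commute with inverse images of sheaves. So $a(P)$ is natural in $P$, and $\at(\F)$ is natural in $\F$ and compatible with base change.

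\subsection*{Deformations}

Let $\B$ be an $\A\otimes_\CC R$-module. On an $\ol R$-linear extension of $\B$ by $\F\otimes I$, multiplication by $I$ induces a map $\B\otimes I\to\F\otimes I$. This map is additive under Baer sums, and vanishes exactly when the extension is $R$-linear. So there is an exact sequence, natural in $\B$,
\begin{equation}\label{eq:mu}
0\to\Ext^1_R(\B,\F\otimes I)\to\Ext^1_{\ol R}(\B,\F\otimes I)\xrightarrow{\ \mu\ }\Hom_R(\B\otimes I,\F\otimes I).
\end{equation}
By the flatness criterion for a nilpotent ideal, a module $\ol\F$ with $\ol\F/I\ol\F=\F$ is flat over $\ol R$ if and only if $\F\otimes I\to I\ol\F$ is bijective. Thus the deformations of $\F$ are the classes $e\in\Ext^1_{\ol R}(\F,\F\otimes I)$ with $\mu(e)=\id$. This proves (b).

\subsection*{The obstruction}

Let $\xi\in\Ext^1_{\ol R}(\G,\F\otimes I)$ be the class of \eqref{eq:xi} for $P=\ol R$. By construction $\mu(\xi)=\epsilon\otimes\id_I$. For any $e\in\Ext^1_{\ol R}(\F,\F\otimes I)$ we therefore have $\mu(\xi-\epsilon^*e)=(\id-\mu(e))\circ(\epsilon\otimes\id_I)$. Since $\epsilon$ is surjective,
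\[
e\text{ is a deformation}\iff\xi-\epsilon^*e\text{ is $R$-linear}.
\]
By the long exact sequence of \eqref{eq:taut} over $\ol R$, the classes of the form $\xi-\epsilon^*e$ are those whose restriction to $\K$ is $\xi|_\K$. The class $\xi|_\K$ is $R$-linear, being that of $\K_P/I\K_P$. So $\F$ deforms if and only if $\xi|_\K$ is in the image of the first map in the exact sequence
\[
\Ext^1_R(\G,\F\otimes I)\to\Ext^1_R(\K,\F\otimes I)\xrightarrow{\ \partial\ }\Ext^2_R(\F,\F\otimes I),
\]
that is, if and only if $\partial(\xi|_\K)=0$.

By \eqref{eq:ks} and naturality in $P$, the class $\ob$ is $a(\ol R)$ followed by the projection to $\F\otimes I[2]$. The left arrow of \eqref{eq:square} is the identity, so $\ob=\pm\partial(\xi|_\K)$. This proves (a).

\subsection*{Split extensions}

By naturality along $\CC[R]\to R$, the class $(\id\otimes\delta)\circ\at(\F)$ is the pushout of \eqref{eq:taut} along $(\id\otimes\delta)\nabla:\K\to\F\otimes I$. Regard $\rho_\delta^*\F=\F\otimes_{R,\rho_\delta}\ol R$ as an $R$-module through the inclusion $R\subset R\oplus I$. The $\A\otimes_\CC R$-linear map
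\[
\G\to\rho_\delta^*\F,\qquad f\otimes r\mapsto f\otimes r=rf\otimes1+f\otimes\delta r,
\]
lifts $\epsilon$ and restricts to $(\id\otimes\delta)\nabla$ on $\K$. So $\rho_\delta^*\F$ is that pushout, and in particular $\rho_0^*\F$ splits over $R$. Restricting scalars to $R$ does not change the $R$-linear class $[\rho_\delta^*\F]-[\rho_0^*\F]$, and (c) follows. \qed

\section{Donaldson--Thomas invariants}

\subsection{The symmetric form}

From now on $\A$ is Calabi--Yau-$3$, and $\F$ is the universal twisted family. Tensor products of complexes are derived, and symmetry is understood with the Koszul sign rule.

\begin{proposition}\label{prop:pair}
The complex $\TT$ is perfect, and there is a symmetric pairing $\beta:\TT\otimes\TT\to\OO_M[-3]$ which induces an isomorphism $\TT\cong\TT^\vee[-3]$.
\end{proposition}

\begin{proof}
Choose a finite linear projection from the scheme-theoretic support of $\A$ onto a projective space. Pushing forward along it changes neither the category of modules nor the complex $\TT$. So by Lemma~\ref{lem:trace} we may assume that $X=\mathbb{P}^3$, that $\A$ is locally free, and that we have the map $t$.

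We first show that $\Z_3$ is locally projective, working on a chart. The complex $\mathcal{C}=\SHom_{\A_M}(\Q_\bullet,\Z_4)$ consists of coherent sheaves which are flat over the base. On the fiber over a closed point $x$, its fourth cohomology is $\SExt^4_\A(\F_x,\Z_{4,x})$. This sheaf is zero, because for $m\gg0$ the sections of its $m$-th twist form the group $\Ext^4_\A(\F_x,\Z_{4,x}(m))=0$. Thus $\mathcal{C}^4/d\mathcal{C}^3\to\mathcal{C}^5$ is injective on fibers and has flat target, so it is injective (\cite[Theorem 22.5]{Mat86}). Therefore $\SExt^1(\Z_3,\Z_4)=\mathcal{H}^4(\mathcal{C})=0$, and $\Q_3\to\Z_3$ splits locally.

Hence $\PP=[\Z_3\to\Q_2\to\Q_1\to\Q_0]$ is a finite locally projective resolution of $\F$. Its endomorphism complex $\D=\SHom_{\A_M}(\PP,\PP)$ has weight zero, and is a bounded complex of vector bundles on $X\times M$. In particular $\TT\cong R\pi_*\D$ is perfect.

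A locally projective coherent module $\B$ has a trace
\[
\tr:\SEnd(\B)=\SHom(\B,\A_M)\otimes_{\A_M}\B\to\omega_\pi,\qquad\lambda\otimes b\mapsto t(\lambda(b)),
\]
where $\omega_\pi$ is the pullback of $\omega_X$. It is well defined since $t$ vanishes on commutators. For $f:\B\to\B'$ and $g:\B'\to\B$ we have $\tr(fg)=\tr(gf)$, and this pairing of $\SHom(\B,\B')$ with $\SHom(\B',\B)$ is perfect. Indeed, both claims are local and pass to direct sums and summands, and for $\B=\B'=\A_M$ they are Lemma~\ref{lem:trace}.

It follows that the supertrace $\str=\sum_i(-1)^i\tr_{\PP^i}:\D\to\omega_\pi$ kills graded commutators. The differential of $\D$ is a graded commutator, so
\[
\D\otimes\D\to\omega_\pi,\qquad f\otimes g\mapsto\str(fg),
\]
is a symmetric map of complexes, and it identifies $\D$ with $\D^\vee\otimes\omega_\pi$. Let $\beta$ be the composition
\[
R\pi_*\D\otimes R\pi_*\D\to R\pi_*(\D\otimes\D)\to R\pi_*\omega_\pi=\OO_M[-3].
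\]
It is symmetric because the cup product is. It is non-degenerate by duality for $\mathbb{P}^3\times M\to M$, which says that the cup product identifies $R\pi_*(\D^\vee\otimes\omega_\pi)$ with $(R\pi_*\D)^\vee[-3]$ (\cite[III.5]{Har66}).
\end{proof}

An obstruction theory $\EE'\to\LL_M$ is \emph{symmetric} if $\EE'$ is perfect of amplitude $[-1,0]$ and has a non-degenerate symmetric pairing $\EE'\otimes\EE'\to\OO_M[1]$. Such a pairing is the same as an isomorphism $\theta:\EE'\to(\EE')^\vee[1]$ with $\theta^\vee[1]=\theta$ (\cite[Section 1]{BF08}).

\begin{theorem}\label{thm:sym}
The truncation $\tau^{[-1,0]}\phi$ is a symmetric obstruction theory
\[
\big(\tau^{[1,2]}\TT\big)^\vee[-1]\to\LL_M.
\]
\end{theorem}

\begin{proof}
Near a closed point $x$, represent $\TT$ by a bounded complex of free modules which is minimal, meaning that its differentials vanish at $x$. The ranks of its terms are $\dim\Ext^i_\A(\F_x,\F_x)$, so it lies in degrees $0$ to $3$. By \eqref{eq:unit} it has $\TT^0=\OO$ and $d^0=0$. A quasi-isomorphism between minimal complexes is an isomorphism near $x$. So $\beta$ identifies this complex with its shifted dual term by term, and $\TT^3\cong\OO$, $d^2=0$. Thus locally
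\[
\TT\cong\OO\oplus[\TT^1\to\TT^2]\oplus\OO[-3],
\]
and $\beta$ is non-degenerate on the middle summand.

Put $\TT'=\tau^{[1,2]}\TT$ and $\EE'=(\TT')^\vee[-1]$. The local splitting shows that $\EE'$ is perfect of amplitude $[-1,0]$, and that the duals of the truncation maps identify it with $\tau^{[-1,0]}\EE$. Since $\LL_M$ lies in degrees $-1$ and $0$, we get $\tau^{[-1,0]}\phi:\EE'\to\LL_M$. It agrees with $\phi$ on $\mathcal{H}^0$ and $\mathcal{H}^{-1}$, so it is a perfect obstruction theory.

It remains to truncate $\beta$. Restrict it to $\TT''=\tau^{\leq2}\TT$, which sits in a triangle $\OO_M\to\TT''\to\TT'$. The cone of $\TT''\otimes\TT''\to\TT'\otimes\TT'$ is an extension of $\TT'[1]$ by $\TT''[1]$, so it lies in degrees $\leq1$. It has no non-zero maps to $\OO_M[-3]$ or $\OO_M[-2]$. Hence the restriction of $\beta$ factors uniquely through a pairing $\TT'\otimes\TT'\to\OO_M[-3]$. This pairing is symmetric by uniqueness, and non-degenerate by the local splitting. It gives $\EE'\cong\TT'[2]$. An even shift preserves symmetry, so we obtain the required pairing $\EE'\otimes\EE'\to\OO_M[1]$.
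\end{proof}

\subsection{The invariants}

The self-duality forces $\EE'$ to have rank zero, so \cite{BF97} gives a class $[M]^{\vir}\in A_0(M)$. When $M$ is projective, its degree is the Donaldson--Thomas invariant of \cite{Liu19}. By \cite{Beh09},
\[
\int_{[M]^{\vir}}1=\chi(M,\nu_M),
\]
where $\nu_M$ is the Behrend function.

\end{document}
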